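\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[theorem]{Remark}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title[On maximal dihedral reflection subgroups and Garside shadows]{On maximal dihedral reflection subgroups and the smallest Garside shadow of a Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note, we use maximal dihedral reflection subgroups to decide when two adjacent elements of an arbitrary Coxeter group have the same cone type. No root system is needed. It follows that the partition into cone types is a congruence of the weak order, and that its minimal representatives form the smallest Garside shadow. This proves the conjecture of Hohlweg, Nadeau and Williams that the automaton attached to the smallest Garside shadow is the minimal automaton for reduced words, as well as the conjecture of Parkinson and Yau that gates are closed under joins. As a second application, we obtain a closed formula for the size of the smallest Garside family of the Artin--Tits monoid of type $\widetilde{C}_n$.
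\end{abstract}

\maketitle

\section{Cone types and maximal dihedral reflection subgroups}\label{sec_1}

Throughout, $(W,S)$ is a Coxeter system of finite or infinite rank, with length function $\ell$ and set of reflections $T$. The \emph{inversion set} of $w\in W$ is $N(w):=\{t\in T \mid \ell(tw)<\ell(w)\}$. It has $\ell(w)$ elements, and $N(xy)$ is the symmetric difference $N(x)\,\triangle\, xN(y)x^{-1}$. We write $\leq$ for the right weak order, so that
$$x\leq y \iff N(x)\subseteq N(y)\iff \ell(x)+\ell(x^{-1}y)=\ell(y).$$
Every nonempty subset of $W$ has a meet, and every bounded subset has a join~\cite[Chapter 3]{BB}. For $s\in S$, the formula for $N(xy)$ gives
\begin{align}
N(sx)\cap N(sy)&=s\big(N(x)\cap N(y)\big)s &&\text{if $s$ lies in exactly one of $N(x)$, $N(y)$,}\label{eq_one}\\
x\leq y&\iff sx\leq sy &&\text{if $s$ lies in both or in neither.}\label{eq_both}
\end{align}

For $w\in W$, set
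$$C(w):=\{v\in W\mid N(v)\cap N(w)=\emptyset\}=\{v\in W\mid \ell(w^{-1}v)=\ell(w)+\ell(v)\}.$$
This is the \emph{cone type} of $w^{-1}$. We write $x\sim y$ if $C(x)=C(y)$. Since $x\leq y$ implies $C(y)\subseteq C(x)$, we have
\begin{equation}\label{eq_convex}
x\leq z\leq y\ \text{ and }\ x\sim y\quad\Longrightarrow\quad x\sim z.
\end{equation}

An \emph{edge} is a pair $(g,t)\in W\times T$ such that $g$ covers $tg$ in the weak order. In that case $N(tg)=N(g)\setminus\{t\}$. The edge is \emph{essential} if $tg\not\sim g$, that is, if $N(v)\cap N(g)=\{t\}$ for some $v\in W$. Replacing $v$ by a prefix, we may then assume that $(v,t)$ is an edge.

We begin with a form of the exchange condition.

\begin{lemma}\label{lem_exch}
Let $s\in S$ and $x\leq u$, with $s\in N(u)\setminus N(x)$. Then $x\leq su$.
\end{lemma}

\begin{proof}
Take a reduced expression of $u$ beginning with one of $x$. Deleting a suitable letter yields a reduced expression of $su$. Since $s\notin N(x)$, this letter does not belong to the expression of $x$.
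\end{proof}

The next lemma goes back to Parkinson and Yau~\cite{PY2}. We give a proof in terms of words.

\begin{lemma}\label{lem_basic}
Let $x,y\in W$.
\begin{enumerate}
\item If $x\vee y$ exists, then $C(x\vee y)=C(x)\cap C(y)$.
\item If $x\sim y$, then $z\sim x$ for every $z$ on a geodesic from $x$ to $y$ in the right Cayley graph of $(W,S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), put $z:=x\vee y$ and let $v\in C(x)\cap C(y)$. We show that $v\in C(z)$ by induction on $\ell(v)$, the case $v=1$ being clear. Let $s\in N(v)\cap S$, so that $s\notin N(x)\cup N(y)$. Then $s\notin N(z)$, as otherwise $sz$ would be a shorter upper bound of $x$ and $y$ by Lemma~\ref{lem_exch}. Hence $sz=sx\vee sy$ by~\eqref{eq_both}. By~\eqref{eq_one} we have $sv\in C(sx)\cap C(sy)$, so $sv\in C(sz)$ by induction. Using~\eqref{eq_one} again, we get $v\in C(z)$. The other inclusion is clear.

For (2), the geodesic has $|N(x)\triangle N(y)|$ steps, and each step changes the inversion set by one element. Thus $N(x)\cap N(y)\subseteq N(z)\subseteq N(x)\cup N(y)$, and the second inclusion gives $C(x)\subseteq C(z)$. Suppose that $C(z)\setminus C(x)$ has an element $v$, which we take of minimal length. Then $v\neq 1$, so there is an edge $(v,t)$. The set $C(x)=C(y)$ contains $tv$ but not $v$. It follows that $t\in N(x)\cap N(y)\subseteq N(z)$, contradicting $v\in C(z)$.
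\end{proof}

We now recall what we need about reflection subgroups. For such a subgroup $W'$, let $\chi(W'):=\{t\in T\mid N(t)\cap W'=\{t\}\}$. Note that $S\cap W'\subseteq\chi(W')$. By results of Dyer~\cite{Dyer_subgroups,Dyer_Bruhat}:
\begin{itemize}
\item $(W',\chi(W'))$ is a Coxeter system with set of reflections $W'\cap T$;
\item for every $w\in W$, the set $N(w)\cap W'$ is the inversion set of an element of this Coxeter system;
\item if $s\in S\setminus W'$, then $\chi(sW's)=s\chi(W')s$.
\end{itemize}
The subgroup $W'$ is \emph{dihedral} if $|\chi(W')|=2$. Our main tool is the following theorem of Dyer, for which Gobet found a proof using only words.

\begin{theorem}[{\cite[Theorem 1.6]{Gobet}}]\label{thm_dih}
Any two distinct reflections $t,t'$ belong to exactly one maximal dihedral reflection subgroup $W(t,t')$.
\end{theorem}

In particular, two distinct maximal dihedral reflection subgroups share at most one reflection. For distinct $r,s\in S$ we have $\chi(W(r,s))=\{r,s\}$, so that $\langle r,s\rangle$ and its conjugates are maximal.

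Following Reading's theory of shards (see~\cite{Reading,RS}), we say that a maximal dihedral reflection subgroup $D$ \emph{cuts} a reflection $t$ if $t\in D\setminus\chi(D)$.

\begin{lemma}\label{lem_side}
If $(g,t)$ is an edge and $D$ cuts $t$, then $N(g)$ contains exactly one element of $\chi(D)$.
\end{lemma}

\begin{proof}
The set $N(g)\cap D$ is a nonempty inversion set of $D$, so it meets $\chi(D)$. If it contained $\chi(D)$, then so would $N(tg)\cap D$. An inversion set of $D$ containing both generators contains every reflection of $D$, whereas $t\notin N(tg)$.
\end{proof}

We call this element the \emph{side} of $(g,t)$ in $D$. Two edges $(g,t)$ and $(v,t)$ are \emph{opposite} if their sides differ in every $D$ which cuts $t$. The induction in the next proof is similar to the recursive construction of shards by Dana, Speyer and Thomas~\cite{DST}.

\begin{theorem}\label{thm_crit}
An edge $(g,t)$ is essential if and only if there is an edge $(v,t)$ opposite to it.
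\end{theorem}

\begin{proof}
If $(g,t)$ is essential, there is an edge $(v,t)$ with $N(v)\cap N(g)=\{t\}$. A side is never equal to $t$, so the two edges are opposite.

Conversely, let $(g,t)$ and $(v,t)$ be opposite. We show by induction on $\ell(t)$ that there is $u\leq v$ with $N(u)\cap N(g)=\{t\}$. If $t\in S$, take $u=t$.

Assume that $t\notin S$. Since $t$ has a palindromic reduced expression (see~\cite[Lemma 1.1]{Gobet}), there is $s\in S$ with $\ell(sts)=\ell(t)-2$. Then $s\in N(t)\setminus\{t\}$, so $W(s,t)$ cuts $t$, and $s\in\chi(W(s,t))$. As the edges are opposite, $s$ lies in exactly one of $N(g)$ and $N(v)$. Put
$$t_1:=sts,\qquad g_1:=sg,\qquad v_1:=sv.$$
Since $t\neq s$, the pairs $(g_1,t_1)$ and $(v_1,t_1)$ are edges. Moreover $s$ lies in exactly one of $N(g_1)$ and $N(v_1)$.

We claim that these two edges are opposite. Let $D$ cut $t_1$. If $s\in D$, then $s\in\chi(D)$, so the sides in $D$ differ. If $s\notin D$, then $sDs$ cuts $t$. The sides of $(g_1,t_1)$ and $(v_1,t_1)$ in $D$ are then the conjugates by $s$ of the sides of $(g,t)$ and $(v,t)$ in $sDs$, and they differ as well.

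By induction there is $u_1\leq v_1$ with $N(u_1)\cap N(g_1)=\{t_1\}$. If $s\notin N(v_1)$, put $u_2:=u_1$. If $s\in N(v_1)$, put $u_2:=u_1\vee s$, which exists and is at most $v_1$. In the latter case $s\notin N(g_1)$, so $t_1g_1\in C(u_1)\cap C(s)=C(u_2)$ by Lemma~\ref{lem_basic}~(1). In both cases we thus have
\begin{itemize}
\item $u_2\leq v_1$ and $N(u_2)\cap N(g_1)=\{t_1\}$,
\item $s\in N(u_2)\iff s\in N(v_1)\iff s\notin N(g_1)$.
\end{itemize}
By~\eqref{eq_one} and~\eqref{eq_both}, the element $u:=su_2$ satisfies $N(u)\cap N(g)=\{t\}$ and $u\leq v$.
\end{proof}

\begin{cor}\label{cor_slide}
Let $(g,t)$ and $(h,t)$ be edges. Suppose that $N(g)\triangle N(h)$ is contained in a maximal dihedral reflection subgroup $D_0$ with $t\in\chi(D_0)$. Then $(g,t)$ is essential if and only if $(h,t)$ is.
\end{cor}

\begin{proof}
If $D$ cuts $t$, then $D\neq D_0$, so $t$ is the only reflection in $D\cap D_0$ by Theorem~\ref{thm_dih}. Hence the two edges have the same side in $D$, and we apply Theorem~\ref{thm_crit}.
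\end{proof}

We can now show that $\sim$ obeys the forcing rule which governs lattice congruences of the weak order~\cite{Reading}.

\begin{prop}\label{prop_polygon}
Let $x$ and $y$ be distinct elements covered by $g$, with $y\sim g$. Then there is $w\in W$ such that $w\leq x$, $w\leq y$ and $w\sim x$.
\end{prop}

\begin{proof}
The set $J:=\{g^{-1}x,g^{-1}y\}$ consists of two right descents of $g$. Hence $W_J:=\langle J\rangle$ has a longest element $w_J$, and $g=ww_J$ where $w$ is the minimal element of $gW_J$. Write $J=\{r,s\}$ in such a way that $x=wrw_J$ and $y=wsw_J$. The subgroup $D_0:=wW_Jw^{-1}$ is maximal dihedral, and we have
$$N(w)\cap D_0=\emptyset,\qquad N(w^{-1})\cap W_J=\emptyset,\qquad N(wz)=N(w)\sqcup wN(z)w^{-1}\quad(z\in W_J).$$
In particular $w\leq x$ and $w\leq y$. Writing $u=w^{-1}v$, these formulas also give, for $z\in W_J$,
\begin{equation}\label{eq_recentre}
v\in C(wz)\iff w^{-1}\leq u\ \text{ and }\ N(u)\cap N(z)=\emptyset.
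\end{equation}

Let $t:=wsw^{-1}$. Then $N(ws)\cap D_0=\{t\}$ is an inversion set of $D_0$, so $t\in\chi(D_0)$. The edge $(g,t)$ is not essential since $tg=y$, and $N(g)\triangle N(ws)\subseteq D_0$. By Corollary~\ref{cor_slide}, the edge $(ws,t)$ is not essential either, that is, $C(w)=C(ws)$. In view of~\eqref{eq_recentre}, this means that
\begin{equation}\label{eq_star}
s\notin N(u)\quad\text{for every } u\geq w^{-1}.
\end{equation}

Now let $v\in C(w)$ and $u:=w^{-1}v$, so that $u\geq w^{-1}$. We have $N(u)\cap W_J=N(z)$ for some $z\in W_J$, and $s\notin N(z)$ by~\eqref{eq_star}. Suppose that $\ell(z)\geq 2$. Then $z$ begins with $rs$, so $r$ and $rsr$ lie in $N(u)$. Thus $s\in N(ru)$, while $w^{-1}\leq ru$ by Lemma~\ref{lem_exch}. This contradicts~\eqref{eq_star}. Therefore $N(u)\cap W_J\subseteq\{r\}$. As $r\notin N(rw_J)$, we get $v\in C(x)$ from~\eqref{eq_recentre}. Hence $C(w)=C(x)$.
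\end{proof}

\section{Application: the smallest Garside shadow gives the minimal automaton}\label{sec_2}

A \emph{suffix} of $w\in W$ is an element $x^{-1}w$ with $x\leq w$. A \emph{Garside shadow} is a subset $B\subseteq W$ which contains $S\cup\{1\}$ and is closed under taking suffixes and joins of bounded subsets. Garside shadows are stable under intersection, so there is a smallest one, denoted by $\widetilde S$. If $S$ is finite, then $\widetilde S$ is finite, and its canonical lift is the smallest Garside family of the Artin--Tits monoid of $(W,S)$. This is due to Dehornoy, Dyer and Hohlweg~\cite{DDH,DH}.

Given a Garside shadow $B$, let $\pi_B(w)\in B$ be the join of the elements of $B$ lying below $w$. Hohlweg, Nadeau and Williams~\cite{HNW} attached to $B$ an automaton $\mathcal A_B$. Its set of states is $B$, the initial state is $1$, and all states are accepting. There is a transition labelled $s$ from $b$ to $\pi_B(sb)$ whenever $s\in S\setminus N(b)$. They proved that $\mathcal A_B$ recognizes the language of reduced words of $(W,S)$, and that a reduced expression of $w^{-1}$ leads from the initial state to $\pi_B(w)$. The regularity of this language in finite rank is a theorem of Brink and Howlett~\cite{BH}.

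\begin{conj}[{\cite[Conjecture 1]{HNW}}]\label{conj_HNW}
The automaton $\mathcal A_{\widetilde S}$ is the minimal automaton recognizing the language of reduced words.
\end{conj}

The conjecture holds whenever the Brink--Howlett automaton is itself minimal. This covers finite groups, right-angled groups and type $\widetilde A_n$~\cite{HNW}, and the systems with this property were classified by Parkinson and Yau~\cite{PY1}. In~\cite{PY2}, the same authors proved that every class of $\sim$ has a least element, called its \emph{gate}; see~\cite{PrY} for a short proof. They showed that the set $\Gamma$ of gates is closed under suffixes and is contained in every Garside shadow. They conjectured that $\Gamma$ is closed under joins, which implies Conjecture~\ref{conj_HNW}. Join-irreducible gates were studied further by Yau~\cite{Yau}. We are not aware of an earlier proof of either conjecture in general.

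In~\cite{Gobet}, a lattice property of the absolute order is obtained by confining a possible obstruction to a single maximal dihedral reflection subgroup. Our argument for the weak order also has a dihedral step, namely Proposition~\ref{prop_polygon}. We include proofs of the facts on gates just quoted, so that no assumption on the rank is needed.

\begin{lemma}\label{lem_meet}
Let $y,z\leq g$ with $y\sim g$. Then $y\wedge z\sim z$.
\end{lemma}

\begin{proof}
We use induction on $\ell(g)$. The statement is clear if $y=g$ or $z=g$. Otherwise, choose elements $y_1\geq y$ and $z_1\geq z$ covered by $g$. By~\eqref{eq_convex} we have $y\sim y_1\sim g$.

We first show that $y_1\wedge z\sim z$. This is trivial if $y_1=z_1$. If not, Proposition~\ref{prop_polygon} provides $w\leq y_1,z_1$ with $w\sim z_1$. The induction hypothesis, applied below $z_1$, gives $w\wedge z\sim z$. Since $w\wedge z\leq y_1\wedge z\leq z$, the claim follows from~\eqref{eq_convex}.

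Finally, the induction hypothesis applied below $y_1$ to the elements $y$ and $y_1\wedge z$ gives $y\wedge z\sim y_1\wedge z$.
\end{proof}

\begin{theorem}[Cone types and the smallest Garside shadow]\label{thm_main}
Let $(W,S)$ be any Coxeter system.
\begin{enumerate}
\item The relation $\sim$ is a congruence of the weak order: if $x\sim y$ and $z\in W$, then $x\wedge z\sim y\wedge z$, and $x\vee z\sim y\vee z$ whenever both joins exist.
\item The set $\Gamma$ of gates is closed under joins of bounded subsets, and $\Gamma=\widetilde S$.
\item The automaton $\mathcal A_{\widetilde S}$ is minimal. Thus Conjecture~\ref{conj_HNW} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem_meet}, the finite set $\{y\leq g\mid y\sim g\}$ is closed under meets. Let $\gamma(g)$ be its least element. If $y\leq g$ and $y\sim g$, then $\gamma(g)\leq y$, whence $\gamma(y)=\gamma(g)$. By Lemma~\ref{lem_basic}~(2), it follows that $\gamma$ is constant on each class. So $\gamma(g)$ is the least element of the class of $g$, and $\Gamma=\gamma(W)$.

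For (1), Lemma~\ref{lem_meet} applied below $x$ gives $x\wedge z\sim\gamma(x)\wedge z$. Likewise $y\wedge z\sim\gamma(y)\wedge z$, and $\gamma(x)=\gamma(y)$. The statement on joins follows from Lemma~\ref{lem_basic}~(1).

For (2), we first note that $\gamma$ preserves the order. Indeed, if $z\leq g$, then $\gamma(g)\wedge z\sim z$, so that $\gamma(z)\leq\gamma(g)$. Now let $g$ be the join of a bounded subset $X\subseteq\Gamma$. Every $x\in X$ satisfies $x=\gamma(x)\leq\gamma(g)$. Hence $g\leq\gamma(g)$, that is, $g\in\Gamma$.

We have $S\cup\{1\}\subseteq\Gamma$, since $C(s)\neq W=C(1)$ for $s\in S$. To see that $\Gamma$ is closed under suffixes, let $g\in\Gamma$ and $s\in N(g)\cap S$, and put $y:=\gamma(sg)$. For any $x$ with $s\notin N(x)$, formula~\eqref{eq_one} gives
$$C(sx)=\{sv\mid v\in C(x),\ s\in N(v)\}.$$
Taking $x=y$ and $x=sg$, we get $sy\sim g$. As $sy\leq g$ by~\eqref{eq_both}, this forces $sy=g$, so $sg\in\Gamma$. Therefore $\Gamma$ is a Garside shadow, and $\widetilde S\subseteq\Gamma$.

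For the reverse inclusion, write $\pi:=\pi_{\widetilde S}$. We show by induction on $\ell(v)$ that, for every $w\in W$, if $v\in C(\pi(w))$ then $v\in C(w)$. This is clear for $v=1$. Otherwise let $s\in N(v)\cap S$. Then $s\notin N(\pi(w))$, and so $s\notin N(w)$ because $s\in\widetilde S$. The element $b:=\pi(sw)$ satisfies $s\leq b\leq sw$. Its suffix $sb$ lies in $\widetilde S$ and $sb\leq w$, hence $sb\leq\pi(w)$ and $v\in C(sb)$. By~\eqref{eq_one} we have $sv\in C(b)$. By induction $sv\in C(sw)$, and thus $v\in C(w)$. We have shown that $\pi(w)\sim w$ for all $w$. If $g\in\Gamma$, then $\pi(g)\leq g$ forces $g=\pi(g)\in\widetilde S$.

For (3), each state $b\in\widetilde S$ is reached by reading a reduced expression of $b^{-1}$. The words accepted from $b$ are therefore the reduced expressions of the elements of $C(b)$. By~(2), the sets $C(b)$ with $b\in\widetilde S$ are pairwise distinct. The Myhill--Nerode theorem now shows that $\mathcal A_{\widetilde S}$ is minimal.
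\end{proof}

The set $\widetilde S$ was defined by a closure process. We can now recognize its elements one at a time.

\begin{cor}\label{cor_main}
Let $(W,S)$ be a Coxeter system.
\begin{enumerate}
\item An element $g$ lies in $\widetilde S$ if and only if every edge $(g,t)$ has an opposite edge.
\item For $I\subseteq S$, the smallest Garside shadow of $W_I=\langle I\rangle$ is $\widetilde S\cap W_I$.
\item If $S$ is finite, the size of the smallest Garside family of the Artin--Tits monoid, counting the identity, is the number of cone types of $W$.
\end{enumerate}
\end{cor}

\begin{proof}
By~\eqref{eq_convex}, the element $g$ is a gate if and only if all edges $(g,t)$ are essential. Hence (1) follows from Theorems~\ref{thm_crit} and~\ref{thm_main}. For $v\in W$, the set $N(v)\cap W_I$ is an inversion set of $W_I$. So an edge of $W_I$ is essential in $W_I$ if and only if it is essential in $W$, which gives (2). Point (3) follows from $\Gamma=\widetilde S$.
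\end{proof}

\section{Application: the smallest Garside family in type $\widetilde C_n$}

In type $\widetilde A_n$, the set $\widetilde S$ has as many elements as the Shi arrangement has regions, namely $(n+2)^n$~\cite{HNW}. In type $\widetilde C_n$ with $n\geq2$ it has fewer. Some values were computed in~\cite{DDH,HNW}, but we know of no earlier general formula. Theorem~\ref{thm_main} turns this into a problem on hyperplanes.

For $x\in\mathbb R^n$ put $x_{-i}:=-x_i$, and order the indices by
$$1\prec 2\prec\dots\prec n\prec -n\prec\dots\prec-2\prec-1.$$
The group $W$ of type $\widetilde C_n$ is generated by the reflections in the \emph{walls} $x_a-x_b=m$, where $a\prec b$ and $m\in\mathbb Z$. Its fundamental alcove is $A:=\{\frac12>x_1>\dots>x_n>0\}$. The set $N(w)$ corresponds to the walls separating $wA$ from $A$. An edge $(g,t)$ corresponds to the \emph{panel} (open common facet) of $gA$ and $tgA$.

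The \emph{Shi walls} are those with $m\in\{0,1\}$. Their complement has $(2n+1)^n$ components~\cite{Shi}. For $1\leq i<j\leq n$, consider the strip
$$\Sigma_{ij}:=\{x\in\mathbb R^n\mid x_i-x_j=1,\ x_i>\tfrac12,\ x_j<0\}.$$

\begin{prop}\label{prop_panels}
A panel is essential if and only if it lies in a Shi wall and in none of the strips $\Sigma_{ij}$.
\end{prop}

\begin{proof}
Let $p$ be a point of the panel and $H$ its wall. Let $K$ be the open set of points lying on the same side as $A$ of every wall which strictly separates $p$ from $A$. The panel is essential if and only if $K$ has a point on the other side of $H$ from $A$.

If $H$ is not a Shi wall, then a parallel wall separates $H$ from $A$, and the panel is not essential. If $p\in\Sigma_{ij}$, then $x_i<\frac12$ and $x_j>0$ on $K$, and again it is not essential.

Suppose that $H$ contains a vertex $o$ of $A$. For small $\varepsilon>0$, the point $o-\varepsilon(p-o)$ lies in $H\cap K$. As $K$ is open, the panel is essential. Taking $o=(0,\dots,0)$ or $o=(\frac12,\dots,\frac12)$, this covers all Shi walls except those of the form $x_i-x_j=1$ with $1\leq i<j\leq n$.

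It remains to treat such a wall when $p_j>0$ or $p_i<\frac12$. The symmetry $x\mapsto(\frac12-x_n,\dots,\frac12-x_1)$ preserves $A$ and the set of walls, and exchanges these two cases. So assume that $p_j>0$. Write $a\to b$ if
$$(b\prec a\ \text{ and }\ p_a>p_b)\qquad\text{or}\qquad(a\prec b\ \text{ and }\ p_a>p_b+1).$$
Then $a\to b$ is equivalent to $-b\to-a$, and each inequality defining $K$ is an upper bound on $x_a-x_b$ for some arrow $a\to b$.

Let $U$ be the set of indices from which $j$ can be reached by following arrows, $j$ included. We have $p_a>0$ for $a\in U$, so $U\cap-U=\emptyset$. Moreover $i\notin U$: since $i\prec j$, a path from $i$ to $j$ would use an arrow of the second kind, giving $p_i-p_j>1$. Define $d\in\mathbb R^n$ by $d_a=-1$ for $a\in U$, $d_a=1$ for $a\in-U$, and $d_a=0$ otherwise. Then $d_a\leq d_b$ whenever $a\to b$, so $A+\mathbb R_{\geq0}\,d\subseteq K$. Since $d_i-d_j\geq1$, the panel is essential.
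\end{proof}

The count below adapts Athanasiadis' finite field count for Shi arrangements~\cite{Ath}, with Euler characteristics in place of numbers of points.

\begin{theorem}\label{thm_C}
The number of cone types of the Coxeter group of type $\widetilde C_n$, which is also the size of the smallest Garside family of its Artin--Tits monoid, is
$$c_n=\sum_{k=0}^n\frac{n!}{(n-k)!}\,(3k+2)\,(2n+k+2)^{n-k-1}.$$
\end{theorem}

\begin{proof}
Let $Y_n\subseteq\mathbb R^n$ be the complement of the Shi walls. Define $Y'_n$ in the same way, after deleting each strip $\Sigma_{ij}$ from the wall containing it. The hyperplanes $x_i=0$ and $x_i=\frac12$ cut $\mathbb R^n$ into open boxes, and in each box $Y'_n$ is the complement of finitely many hyperplanes. So the components of $Y'_n$ are open convex polyhedra. By Proposition~\ref{prop_panels} and Lemma~\ref{lem_basic}~(2), they correspond to the classes of $\sim$. Let $c_n$ be their number, with $c_0=1$.

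We work with power series in $z$ modulo $z^{n+1}$. Fix an integer $Q\geq2n+1$ such that, for all $k\leq n$, every component of $Y_k$ and of $Y'_k$ meets the cube $(-Q,Q)^k$. We use the additive Euler characteristic, which takes the value $(-1)^r$ on a relatively open convex polyhedron of dimension $r$. Inside the cube, $Y_k$ and $Y'_k$ have Euler characteristics $(-1)^k(2k+1)^k$ and $(-1)^kc_k$.

We compute these in a second way. For a point $x$ of the cube, let $\theta_1<\dots<\theta_r$ be the values in $(0,\frac12)$ taken by the distances from the $x_i$ to $\mathbb Z$. For each $\theta=\theta_h$, view $(\theta+\mathbb Z)\cap(-Q,Q)$ as a \emph{row} of $2Q$ sites, and put the label $a$ on the site $x_a$ whenever $x_a$ belongs to this row. Each coordinate outside $\frac12\mathbb Z$ thus contributes one signed label to one row. Fixing the labelled rows and the coordinates in $\frac12\mathbb Z$, while letting the $\theta_h$ vary, we obtain an open simplex of dimension $r$. These simplices partition the cube.

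Whether a simplex lies in $Y_k$, or in $Y'_k$, is decided by separate conditions on each row and on the coordinates in $\frac12\mathbb Z$. The conditions on the latter are the same for $Y_k$ and $Y'_k$. The conditions on a row are as follows.
\begin{itemize}
\item For $Y_k$, each site carries at most one label, and the labels increase for $\prec$ along each run of consecutive occupied sites.
\item For $Y'_k$, one exception is allowed: the sites $\theta-1$ and $\theta$ may carry labels $-i$ and $-j$ respectively, with $0<i<j$.
\end{itemize}
All these conditions depend only on the signs and the relative order of the indices involved. Let $F$ and $F'$ be the exponential generating functions of the two kinds of rows, and $E$ that of the admissible choices of coordinates in $\frac12\mathbb Z$. Summing $(-1)^rE\,(F-1)^r$ over $r$, and similarly for $F'$, we get
\begin{equation}\label{eq_euler}
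\sum_k(-1)^k(2k+1)^k\frac{z^k}{k!}=\frac EF,\qquad\qquad\sum_k(-1)^kc_k\frac{z^k}{k!}=\frac E{F'}.
\end{equation}

Let $\xi$ be the power series defined by $\xi=ze^{-2\xi}$. By Lagrange inversion, every power series $G$ satisfies
\begin{equation}\label{eq_lagrange}
[z^k]\,\frac{G(\xi)}{1+2\xi}=[y^k]\,G(y)e^{-2ky}.
\end{equation}
In particular $E/F=e^{-\xi}/(1+2\xi)$. A row of the first kind with $p\geq n$ sites and $k\leq n$ labels is obtained by choosing, for each label, a sign and one of the $p-k+1$ gaps determined by the empty sites. By~\eqref{eq_lagrange}, the generating function of these rows is
$$F_p=\sum_k 2^k(p-k+1)^k\frac{z^k}{k!}=\frac{e^{2(p+1)\xi}}{1+2\xi},$$
and $F=F_{2Q}$.

In an exceptional row, consider the maximal run through $\theta-1$ and $\theta$. It consists of an increasing sequence of positive labels, followed by a sequence of negative labels with exactly one descent. This descent fixes the position of the run. There are $2^k-k-1$ permutations of $k$ letters with exactly one descent, so such runs have generating function
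$$\rho(z)=e^z\big(e^{2z}-(1+z)e^z\big).$$
Suppose that the run has $m_1$ sites up to $\theta-1$ and $m_2$ sites from $\theta$ on. It is flanked by two empty sites, and the rest of the row contributes
$$F_{Q-m_1-1}\,F_{Q-m_2-1}=F\cdot\frac{e^{-2(m_1+m_2+1)\xi}}{1+2\xi}.$$
Since $ze^{-2\xi}=\xi$, we obtain
$$\frac{F'}F=1+\frac{e^{-2\xi}\rho(\xi)}{1+2\xi}=\frac{e^\xi+\xi}{1+2\xi},\qquad\text{hence}\qquad\frac E{F'}=\frac{e^{-\xi}}{e^\xi+\xi}.$$
Applying~\eqref{eq_euler} and~\eqref{eq_lagrange}, and replacing $y$ by $-y$, we find
$$c_n=n!\,[y^n]\,\frac{(1-2y)\,e^{(2n+2)y}}{1-ye^y}=n!\sum_{k=0}^n[y^{n-k}]\,(1-2y)\,e^{(2n+k+2)y}.$$
This is the announced formula. The statement on the Garside family is Corollary~\ref{cor_main}~(3).
\end{proof}

\begin{rmq}
For $n=2,3,4,5$, Theorem~\ref{thm_C} gives $24$, $317$, $5860$ and $139457$. The first two values agree with the computations reported in~\cite{DDH}. We do not treat the enumeration in types $\widetilde B_n$ and $\widetilde D_n$ here.
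\end{rmq}

\begin{thebibliography}{99}

\bibitem{Ath} C.~A. Athanasiadis, \emph{Characteristic polynomials of subspace arrangements and finite fields}, Adv. Math. \textbf{122} (1996), 193--233.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics \textbf{231}, Springer, 2005.

\bibitem{BH} B.~Brink and R.~B. Howlett, \emph{A finiteness property and an automatic structure for Coxeter groups}, Math. Ann. \textbf{296} (1993), 179--190.

\bibitem{DST} W.~Dana, D.~E. Speyer and H.~Thomas, \emph{Shard modules for preprojective algebras}, preprint (2023).

\bibitem{DDH} P.~Dehornoy, M.~Dyer and C.~Hohlweg, \emph{Garside families in Artin--Tits monoids and low elements in Coxeter groups}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 403--408.

\bibitem{Dyer_subgroups} M.~Dyer, \emph{Reflection subgroups of Coxeter systems}, J. Algebra \textbf{135} (1990), 57--73.

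\bibitem{Dyer_Bruhat} M.~Dyer, \emph{On the ``Bruhat graph'' of a Coxeter system}, Compositio Math. \textbf{78} (1991), 185--191.

\bibitem{DH} M.~Dyer and C.~Hohlweg, \emph{Small roots, low elements, and the weak order in Coxeter groups}, Adv. Math. \textbf{301} (2016), 739--784.

\bibitem{Gobet} T.~Gobet, \emph{On maximal dihedral reflection subgroups and generalized noncrossing partitions}, arXiv preprint (2023).

\bibitem{HNW} C.~Hohlweg, P.~Nadeau and N.~Williams, \emph{Automata, reduced words and Garside shadows in Coxeter groups}, J. Algebra \textbf{457} (2016), 431--456.

\bibitem{PY1} J.~Parkinson and Y.~Yau, \emph{Coxeter systems for which the Brink--Howlett automaton is minimal}, J. Algebra \textbf{527} (2019), 437--446.

\bibitem{PY2} J.~Parkinson and Y.~Yau, \emph{Cone types, automata, and regular partitions in Coxeter groups}, Adv. Math. \textbf{398} (2022), 108146.

\bibitem{PrY} P.~Przytycki and Y.~Yau, \emph{A pair of Garside shadows}, Algebr. Comb. \textbf{7} (2024).

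\bibitem{Reading} N.~Reading, \emph{Lattice congruences of the weak order}, Order \textbf{21} (2004), 315--344.

\bibitem{RS} N.~Reading and D.~E. Speyer, \emph{Sortable elements in infinite Coxeter groups}, Trans. Amer. Math. Soc. \textbf{363} (2011), 699--761.

\bibitem{Shi} J.-Y. Shi, \emph{Sign types corresponding to an affine Weyl group}, J. London Math. Soc. (2) \textbf{35} (1987), 56--74.

\bibitem{Yau} Y.~Yau, \emph{Ultra-low elements and join irreducible gates in Coxeter groups}, preprint.

\end{thebibliography}

\end{document}
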